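# On-Line Rightmost Lempel-Ziv Factorization and Wavelet Trees of Suffix Arrays in Linear Time for Small Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic on-line algorithm that computes the Lempel-Ziv factorization of a string of length $N$ over an alphabet of size $\sigma$, together with the closest previous occurrence of every factor, in $O(N(1+\log\sigma/\log\log N))$ time. This is linear for alphabets of polylogarithmic size. Even on binary strings, earlier on-line algorithms take $O(N\log N)$ time (Amir, Landau & Ukkonen 2002; Larsson 2014) or $O(N\log N/\log\log N)$ time (Sumiyoshi, Mieno & Inenaga 2024). We also build the wavelet tree of the suffix array, the basic index for occurrences restricted to a range of positions, in $O(N\log\sigma)$ time. This is optimal for constant alphabets, where the previous bound was $O(N\sqrt{\log N})$ (Babenko et al. 2015; Munro, Nekrich & Vitter 2016). The key is that a sequence can be split or merged directly on its wavelet tree in linear time, so the tree can be induced from a sparse sample of suffixes. The same idea gives an on-line index for position-restricted queries with $O(\log\sigma)$ amortized time per character.

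## 1 Introduction

The Lempel-Ziv (LZ) factorization [26] cuts a string into factors, each of which is a new character or a copy of an earlier substring. It underlies widely used compressors and many string algorithms. For a packed string of length $N$ over an alphabet of size $\sigma$, it can be computed off-line in $O(N\log\sigma/\sqrt{\log N})$ time [14]. In the *on-line* setting, a suffix tree or a Directed Acyclic Word Graph (DAWG) gives $O(N\log\sigma)$ time in $O(N)$ words. Yamamoto et al. [25], improving on Starikovskaya [22], obtained $O(N\log N)$ time in $O(N\log\sigma)$ bits by combining a DAWG with orthogonal range searching.

These algorithms need not return the closest earlier occurrence of a factor. A compressor wants that one, because it encodes the distance, and the choice can change the output size asymptotically [6]. This *rightmost* factorization can be computed off-line in $O(N(1+\log\sigma/\log\log N))$ time [6], or in $O(N(1+\log\sigma/\sqrt{\log N}))$ time with randomization [3]. On-line algorithms have been much slower. The methods of [1,16,21] take $O(N\log N)$ time. The best bound we know of is $O(N(\log\sigma+\log N/\log\log N))$, due to Sumiyoshi et al. [23]. Its second term comes from dynamic subtree minimum queries, for which they show it to be optimal.

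A similar overhead appears when occurrences are restricted to an arbitrary range of positions, as in position-restricted search [17] and substring compression [12]. These are range queries on the suffix array, and their basic index is its wavelet tree. The fastest constructions we know of treat the suffix array as an arbitrary permutation and take $O(N\sqrt{\log N})$ time [2,18]. So do the constructions of indexes with faster queries [3,8].

In this paper, we show that neither overhead is necessary for small alphabets. All our algorithms are deterministic.

- The rightmost factorization can be computed on-line in $O(N(1+\log\sigma/\log\log N))$ time (Theorem 2). Over a general ordered alphabet the time is $O(N\log\sigma)$, which is optimal (Corollary 1).
- The wavelet tree of the suffix array can be built in $O(N\log\sigma)$ time (Theorem 3). It yields the rightmost factorization of any substring, for any window size, in $O(\log N)$ time per factor (Corollary 2).
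- An index that counts the occurrences of a pattern $P$ in a range of positions, and finds the last one, can be maintained on-line in $O(N\log\sigma)$ total time. A query takes $O(|P|\log\sigma+\log^3N)$ time (Theorem 4).

Our structures occupy $O(N)$ words, so we do not match the compact space of [25]. The construction in Theorem 3 is faster than the general one only when $\log\sigma=o(\sqrt{\log N})$.

## 2 Preliminaries

Let $S=S[1..N]$ be a string over $\Sigma=\{1,\ldots,\sigma\}$, where $2\le\sigma\le N$. A string $P$ *ends at* $p$ if $P=S[p-|P|+1..p]$, and $\mathit{occ}(P)$ is the number of such $p$. An integer $\pi\ge1$ is a *period* of $X$ if $X[i]=X[i+\pi]$ whenever both are defined. By the periodicity lemma, a string with periods $\pi,\pi'$ and length at least $\pi+\pi'$ has period $\gcd(\pi,\pi')$. The *suffix array* lists the starting positions of the suffixes in lexicographic order, and can be built in $O(N)$ time [11].

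Logarithms are binary. We work on the word RAM with words of $\Theta(\log N)$ bits, and measure space in words. We assume that $N$ is large and known in advance; otherwise an on-line algorithm restarts whenever the length doubles. Throughout,
$$t_\sigma=1+\frac{\log\sigma}{\log\log N}.$$

### 2.1 LZ Factorization

As in [25], we use the *s-factorization* $S=f_1\cdots f_z$. If the first character after $f_1\cdots f_{i-1}$ is new, it forms $f_i$. Otherwise $f_i$ is the longest prefix of the remaining string that also has an occurrence starting earlier. Such an occurrence is a *source*, and it may overlap $f_i$. The *rightmost* s-factorization gives the closest source of every factor that has one. An on-line algorithm must report $f_i$ and this source when the character following $f_i$ arrives, or when the input ends.

### 2.2 Tools

**DAWGs.** The DAWG has one state for each class of substrings with the same ending positions. Reading a substring from the initial state leads to its state. The suffix links form a tree on the states. We use the following standard facts [4].

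- There are $O(N)$ states and edges. The on-line construction performs $O(N)$ dictionary operations on outgoing edges.
- Appending a character adds one leaf to the tree and splits at most one state. A split subdivides the tree edge above that state, and the new copy takes its strings up to a known length.
- $P$ ends at $p$ iff the state of $S[1..p]$ lies in the subtree of the state of $P$. A state that does not belong to a prefix has at least two children.

A dynamic fusion tree [20] performs each dictionary operation in $O(t_\sigma)$ time and linear space.

As in [23], we represent the tree by a linked list, which we call the *tour*. Each state has an opening and a closing token that enclose its subtree. For $p\ge0$, a further token, *marker* $p$, is inserted directly after the opening token of the state of $S[1..p]$. Markers are inserted in increasing order. The *range* of $P$ is the part of the tour from the opening to the closing token of its state. With the order-maintenance structure of [5], which inserts and compares list elements in $O(1)$ time, the facts above give the following.

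**Lemma 1.** *The DAWG and its tour can be maintained on-line in $O(Nt_\sigma)$ total time and $O(N)$ space. The tour undergoes $O(N)$ insertions, is never reordered, and allows two tokens to be compared in $O(1)$ time. The range of a substring $P$ has $O(\mathit{occ}(P))$ tokens. It contains an inserted marker $p$ iff $P$ ends at $p$.*

**Range trees.** Consider $m\le N$ weighted points in the plane whose coordinates can be compared in $O(1)$ time. A dynamic range tree [24] uses $O(m\log N)$ space. It inserts a point in $O(\log^2N)$ amortized time, and finds the largest weight in a rectangle in $O(\log^2N)$ time.

**Wavelet trees.** *Splitting* a sequence by a *control* bit vector of the same length gives its subsequences at the 0s and at the 1s. *Merging* is the inverse operation. On packed sequences of $m$ bits, both take $O(1+m/\log N)$ time, using shared tables of size $o(N)$. Constant-time rank and select support for a bit vector can be added in the same time [2].

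Let $A$ be a sequence of $m$ *labels* from $[1..u]$, where $u=N^{O(1)}$ is a power of two. Its *wavelet tree* [9] is the complete binary tree on $[1..u]$. Node $v$ stores a bit vector $B_v$, which tells, for each entry of $A$ with a label below $v$, whether that label is below the right child. In $O(\log u)$ time the tree counts the entries of $A[x..y]$ with labels in a given interval, or finds the largest such label. In the same time it finds the nearest entry on either side of a given index whose label is in a given interval [7,17].

**Lemma 2** (Babenko et al. [2], Munro et al. [18]). *The wavelet tree of $A$ can be built in $O(u+m\lceil\log u/\sqrt{\log N}\rceil)$ time.*

The algorithm cuts the labels into digits of about $\sqrt{\log N}$ bits. It distributes the labels explicitly once per digit, and builds the levels within a digit by packed splits, in $O(m)$ time per digit plus $O(1)$ per node.

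The next lemma drives Section 4.

**Lemma 3.** *Let a control vector $C$ split $A$ into $A^0$ and $A^1$. Given $C$, the wavelet tree of $A$ can be converted into those of $A^0$ and $A^1$, or conversely, in $O(u+m)$ time. The trees of $K$ sequences of total length $m$ give the tree of their concatenation in $O(Ku+m)$ time.*

*Proof.* Proceed top-down. At node $v$, let $C_v$ be $C$ restricted to the entries with labels below $v$. Splitting $B_v$ by $C_v$ gives the vectors of $A^0$ and $A^1$ at $v$, and merging those by $C_v$ gives $B_v$. In either direction, we then split $C_v$ by $B_v$ to obtain the control vectors of the two children. Node $v$ costs $O(1+|B_v|/\log N)$, and $\sum_v|B_v|=O(m\log N)$. For a concatenation, we concatenate the $K$ vectors at each node. ∎

**Synchronizing sets.** We also need the following result.

**Theorem 1** (Kempa and Kociumaka [13]). *For a binary string $U$ and $1\le\tau\le|U|/2$, a set of $O(|U|/\tau)$ positions, called samples, can be computed deterministically in $O(|U|)$ time so that:*

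1. *for $p\le|U|-2\tau+1$, whether $p$ is a sample depends only on $U[p..p+2\tau-1]$;*
2. *for $p\le|U|-3\tau+2$, there is no sample in $[p..p+\tau-1]$ iff $U[p..p+3\tau-2]$ has a period at most $\tau/3$.*

## 3 On-line Rightmost LZ Factorization

This section proves our first result.

**Theorem 2.** *The rightmost s-factorization of $S$ can be computed on-line in $O(Nt_\sigma)$ time and $O(N)$ space.*

The factors themselves are found in the usual way. Suppose that the unfinished factor $f$ ends at $e$, and that we know its state in the DAWG of $S[1..e]$. When $c=S[e+1]$ arrives, the factor continues iff $fc$ is a substring of $S[1..e]$, that is, iff the state has an edge labeled $c$. If so, we follow that edge. Otherwise we report $f$.

In both cases we then insert marker $e$ and append $c$ to the DAWG. A new factor starts at the state of $c$. A continuing factor moves to the new copy of its state if a split has put it there.

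Marker $e$ is absent when $f$ is reported. Hence the closest source of $f$ ends at the largest marker in the range of $f$, and $f$ is a new character iff this range has no marker. Let $r=\lceil\log N\rceil^2$ and $\ell=r^2$. We find the largest marker

1. for all factors shorter than $\ell$ in $O(Nt_\sigma)$ total time (Lemma 5), and
2. for each other factor $f_i$ in $O(|f_i|t_\sigma)$ time (Lemma 6).

Since the factor lengths sum to $N$, these two lemmas prove Theorem 2.

The algorithm of [23] supports range maxima over the whole tour. We support them only within pieces of about $\sigma\ell$ tokens, and scan the pieces. The counting argument behind this scan, the division into blocks, and the separate treatment of long factors by sampling come from the off-line algorithms [3,6], which know all factors in advance. Cutting a long factor at a block border is also the approach of [22,25].

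### 3.1 Algorithm for $|f_i|<\ell$

**Lemma 4.** *The ranges of all factors shorter than $\ell$, taken when they are reported, contain $O(\sigma\ell N)$ tokens in total.*

*Proof.* If $f$ is reported on the arrival of $c$, then $fc$ has not occurred before, and it has occurred afterwards. Thus each string is reported at most $\sigma$ times, and possibly once more at the end of the input. Fewer than $\ell$ nonempty strings of length below $\ell$ end at any one position, so their values of $\mathit{occ}$ sum to at most $\ell N$. Now apply Lemma 1. ∎

Let $d=\lceil\sqrt{\log N}\rceil$, and let $h$ be the least integer with $d^h\ge\sigma\ell$. Then $h=O(t_\sigma)$. We arrange the tour in *groups* of levels $0,\ldots,h$. A level-0 group is a token. For $k\ge1$, a level-$k$ group consists of consecutive groups of level $k-1$, its children, and is cut in half when it reaches $2d$ children. Initially each level $k\ge1$ has a single group. The level-$h$ groups form a linked list.

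Each group stores its parent and its *value*, which is its largest marker, or $-\infty$ if it has none. It gives its children names from $[1..2d]$, and keeps an array from names to children. It also stores two lists of these names, one in tour order and one in order of value. Both lists have $O(d\log d)=o(\log N)$ bits. Tables of size $o(N)$ therefore let us, in $O(1)$ time, insert a name, move a name to the front, or find the child of largest value in an interval of children.

A new token joins the group of a neighboring token. An opening or closing token has value $-\infty$. A new marker exceeds all earlier markers, so we set the values of its $h$ ancestors, and move it and each ancestor to the front of its parent's value list. An insertion thus takes $O(h)$ time, apart from cuts.

A cut takes $O(d)$ time. The two halves inherit their lists, and each is placed in the parent's value list by comparison with its siblings. There are $O(N/d^k)$ cuts at level $k$, so all cuts together take $O(N)$ time.

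To find the largest marker in a range, we climb from its two end tokens. At each level we query the siblings after the left ancestor and those before the right ancestor. If the two ancestors have the same parent, we instead query the siblings between them and stop. This takes $O(h)$ time.

If we reach two different level-$h$ groups, we scan the level-$h$ groups strictly between them. In that case every level has at least two groups, so every group of positive level arose from a cut and has at least $d$ children. Each scanned group therefore contains at least $d^h\ge\sigma\ell$ tokens of the range. By Lemma 4, all scans together take $O(N)$ time. This gives:

**Lemma 5.** *The closest sources of all factors shorter than $\ell$ can be found on-line in $O(Nt_\sigma)$ total time and $O(N)$ space.*

### 3.2 Algorithm for $|f_i|\ge\ell$

Call $M_a=S[ar+1..(a+1)r]$, for $a\ge0$, a *meta-character*. When marker $(a+1)r$ is inserted, we add $M_a$ to a trie. The trie has its own tour of opening and closing tokens, again with order maintenance. We then insert into a range tree the point
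$$(\text{marker } ar,\ \text{opening token of the leaf of } M_a)$$
with weight $a$. This costs $O(rt_\sigma+\log^2N)=O(rt_\sigma)$ amortized time per meta-character. The total space is $O(N)$.

Let $f$ be a factor with $|f|\ge\ell>r$. For $1\le j\le r$, write $f=\alpha_j\beta_j$ with $|\beta_j|=j$. Then $f$ ends at $ar+j$ iff $\alpha_j$ ends at $ar$ and $\beta_j$ is a prefix of $M_a$. The first condition restricts the first coordinate to the range of $\alpha_j$. The second restricts the second coordinate to the part of the trie's tour enclosed by the node of $\beta_j$, and fails if there is no such node. One rectangle query thus gives the largest $a$ for this $j$.

One traversal of $f$ in the DAWG finds the ranges of all $\alpha_j$ in $O(|f|t_\sigma)$ time. The $r$ traversals of the trie take $O(r^2t_\sigma)$ time, and the $r$ rectangle queries take $O(r\log^2N)$ time. Fewer than $r$ inserted markers lie beyond the last inserted meta-character, and we test each against the range of $f$ in $O(1)$ time. Since $r^2\le|f|$, we obtain:

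**Lemma 6.** *With $O(Nt_\sigma)$ total time for updates and $O(N)$ space, the closest source of a factor $f_i$ with $|f_i|\ge\ell$ can be found in $O(|f_i|t_\sigma)$ time.*

This completes the proof of Theorem 2.

**Corollary 1.** *Over an ordered alphabet accessed only by comparisons, the rightmost s-factorization of a string with $\sigma\ge2$ distinct characters can be computed on-line in $O(N\log\sigma)$ time.*

*Proof.* Number the characters in order of first appearance, using a balanced search tree. Run Theorem 2 with alphabet size $\min\{N,2^{2^k}\}$, starting with $k=0$ and restarting with $k+1$ whenever this size is exceeded. Run $k$ takes $O(2^kN)$ time, and these terms sum to $O(N\log\sigma)$. ∎

In this model, $\Omega(N\log\sigma)$ comparisons are necessary even to find the factors off-line [15].

## 4 Wavelet Trees of Suffix Arrays

We now turn to arbitrary restrictions on positions.

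**Theorem 3.** *The wavelet tree of the suffix array of $S$ can be built in $O(N\log\sigma)$ time and working space.*

The tree has $\Theta(N\log N)$ bits, so this time is optimal for constant $\sigma$.

Prepending the same character to some suffixes preserves their order and hardly changes their positions. Induced sorting [19] uses the first fact to derive a suffix array from a sample, and Holt and McMillan [10] use it to propagate an interleaving of two texts. We use both facts, with Lemma 3, to induce all levels of a wavelet tree at once. Only a sparse sample pays for the general construction of Lemma 2. Long periodic stretches contain no sample and are treated separately. Their ordering by type and length follows [13].

### 4.1 Reduction to Labeled Binary Suffixes

Let $b$ be the least power of two with $b\ge\log\sigma$, and let $n$ be the least power of two with $n\ge Nb$. Write each character $c$ as the $b$-bit number $c-1$, most significant bit first. Append zeros to obtain a binary string $U$ of length $2n$. Appending zeros does not change the relative order of existing suffixes. Hence the suffixes of $U$ at positions $(i-1)b+1$, for $i\le N$, are ordered as those of $S$.

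We compute the suffix array of $U$, and write $p\prec p'$ for the order it defines. Put
$$\lambda=\log n,\qquad \tau=\lceil\sqrt\lambda\rceil,\qquad k=3\tau-1.$$
Let $L$ be the least power of two with $L\ge2^k\lambda^4$, and let $u=n/L$. The *label* of a position $p\le n$ is $\lceil p/L\rceil$. For $X\subseteq[1..n]$, let $W(X)$ be the wavelet tree of the labels of $X$, listed in the order $\prec$.

All sets below are also kept as explicit lists sorted by $\prec$. The control vector for any split or merge can therefore be written down in time linear in the sets involved.

It suffices to build $W([1..n])$ in $O(n)$ time. Indeed, one split then retains the positions $(i-1)b+1$ with $i\le N$, whose labels are $\lceil i/(L/b)\rceil$. The result is the upper part of the required tree on $[1..n/b]$. The missing subtrees have height $\log(L/b)=O(\sqrt{\log N})$, so Lemma 2 builds them in $O(N)$ total time.

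Take samples from Theorem 1 with parameter $\tau$, and let $x(p)=U[p..p+k-1]$. Position $p$ is *periodic* if the shortest period $\pi(p)$ of $x(p)$ is at most $\tau/3$. In that case, let $e(p)$ be the largest $e$ such that $U[p..p+k+e-1]$ exists and has period $\pi(p)$. A periodic position is *deep* if $e(p)\ge\lambda^2\pi(p)$. All other positions, periodic or not, are *shallow*.

**Lemma 7.** *Let $p$ be periodic with $p+k\le2n$. If $e(p)\ge1$, then $p+1$ is periodic, $\pi(p+1)=\pi(p)$ and $e(p+1)=e(p)-1$. If $e(p)=0$, then $p+1$ is not periodic.*

*Proof.* Let $\pi=\pi(p)$, and suppose that $x(p+1)$ has a period $\pi'\le\tau/3$. The common part $U[p+1..p+k-1]$ of $x(p)$ and $x(p+1)$ then has period $g=\gcd(\pi,\pi')$. It is longer than both $\pi$ and $\pi'$, so $g$ is a period of both strings. Minimality of $\pi$ gives $g=\pi$.

Thus $p+1$ is periodic only if $x(p+1)$ has period $\pi$, and $\pi$ is then its shortest period. Finally, $x(p+1)$ has period $\pi$ iff $e(p)\ge1$. ∎

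A table of all $k$-bit strings and a right-to-left scan now give all values $\pi(p)$ and $e(p)$ in $O(n)$ time.

### 4.2 Algorithm for Shallow Positions

We give each shallow $p\le n$ a *key* and a *height*.

- If $p$ is not periodic, its key is $x(p)$. Its height is the distance to the first sample at or after $p$. By Theorem 1, this is less than $\tau$ and is determined by the key.
- If $p$ is periodic, its key is $U[p..p+k+e(p)]$, which includes the bit that breaks the period. This bit exists because $|U|=2n$. Its height is $\tau+e(p)$.

A *bucket* is the set of positions in $[1..n]$ with a given key. A position has a given key iff its suffix starts with that key, so the buckets are disjoint intervals of $\prec$ on $[1..n]$. A key is determined by $x(p)$ and, in the periodic case, by $e(p)<\lambda^2\tau$. There are thus at most $2^k(1+\lambda^2\tau)\le L$ buckets.

Suppose that $p<n$ is shallow, has positive height, and has key $cy$, where $c$ is a bit. We claim that $p+1$ is shallow, has smaller height, and has key $y$, $y0$ or $y1$.

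- If $p$ is not periodic, its first sample lies in $[p+1..p+\tau-1]$. So $p+1$ is not periodic, its height is one less, and its key is $y0$ or $y1$.
- If $p$ is periodic with $e(p)\ge1$, Lemma 7 shows that $p+1$ has key $y$ and height one less.
- If $p$ is periodic with $e(p)=0$, then $p+1$ is not periodic. Its key is $x(p+1)=y$, and its height is below $\tau$.

We build $W(X)$ for all buckets $X$ in order of increasing height. Buckets of height 0 consist of samples. They have $O(n/\tau)$ positions in total, so Lemma 2 builds their trees in $O(Lu+(n/\tau)\tau)=O(n)$ time.

Now let $X$ have positive height and key $cy$. Let $X'$ consist of its positions that are not multiples of $L$. On $X'$, the map $p\mapsto p+1$ preserves labels. It also preserves $\prec$, since all these suffixes start with $c$. Hence
$$W(X')=W(\{p+1:p\in X'\}).$$
By the claim, the set on the right is contained in the bucket of $y$, or in the two buckets of $y0$ and $y1$. The trees of the buckets it meets are already built. At most one merge and one split therefore give $W(X')$. We build $W(X\setminus X')$ by Lemma 2 and merge it with $W(X')$.

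A bucket with key $w$ is used only for keys $cw$ and $cw'$, where $c$ is a bit and $w'$ is $w$ without its last bit. It is thus used at most four times. By Lemma 3, all merges and splits take $O(Lu+n)=O(n)$ time. The sets $X\setminus X'$ have at most $u$ positions in total, so they cost $O(Lu+u\tau)=O(n)$. Concatenating the trees of the buckets in the order $\prec$ takes another $O(Lu+n)$ time. We have shown:

**Lemma 8.** *The tree of the shallow positions of $[1..n]$ can be built in $O(n)$ time.*

### 4.3 Algorithm for Deep Positions

Fix a $k$-bit string $x$ with shortest period $\pi\le\tau/3$. Let $x'$ be its extension to length $k+\pi$ with period $\pi$. For an occurrence $p$ of $x$ anywhere in $U$, put $q(p)=\lfloor e(p)/\pi\rfloor$. The *exit* of $p$ is $p+q(p)\pi$, which is an occurrence of $x$ but not of $x'$. Call $p$ *low* if the suffix at its exit is smaller than $x'$, and *high* otherwise.

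**Lemma 9.** *In the order $\prec$, the low occurrences of $x$ come first, by increasing $q$. The high occurrences follow, by decreasing $q$. Occurrences with equal $q$ are ordered as their exits.*

*Proof.* Let $q=q(p)\le q(p')$. The suffixes at $p$ and $p'$ agree on their first $q\pi$ bits, so they compare as the exit of $p$ and the position $p'+q\pi$. If $q<q(p')$, the suffix at the latter position starts with $x'$, so $p\prec p'$ iff $p$ is low. If $q=q(p')$, the latter position is the exit of $p'$, and low exits precede high exits. ∎

A *chain* is the set of occurrences of $x$ with a given exit. It has one member for each value of $q$ from 0 to some maximum. For $j\ge\lambda$, its $j$th *segment* consists of the members with $\lfloor q/\lambda\rfloor=j$. The segments of all chains, over all $x$, partition the deep positions. A segment is *regular* if it has $\lambda$ members, all in $[1..n]$ and all with the same label. We find the segments in $O(n)$ time by traversing each chain once.

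Only $O(n/\lambda)$ deep positions of $[1..n]$ lie outside regular segments:

- A chain has at most one nonempty segment with fewer than $\lambda$ members, and such a chain has more than $\lambda^2$ members. These segments contain at most $2n/\lambda$ positions in total.
- Any other irregular segment that meets $[1..n]$ straddles a multiple of $L$, so its members are within $\lambda\tau$ of that multiple. This accounts for $O(\lambda\tau u)=O(n/\lambda)$ positions.

Lemma 2 builds the tree of these positions in $O(n)$ time.

It remains to treat the regular segments. Fix $x$, a type (low or high), and $j$. Let $Y$ list the labels of the corresponding regular segments in the order of their exits. By Lemma 9, their members are consecutive among all members of regular segments, and each of the $\lambda$ values of $q$ contributes one copy of $Y$. The label sequence of all these members therefore has the form
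$$Y_1^\lambda\,Y_2^\lambda\cdots Y_m^\lambda,\qquad \sum_i|Y_i|\le n/\lambda,$$
and the lists $Y_i$ can be read from the suffix array in $O(n)$ time.

We distribute the entries of $Y_1,\ldots,Y_m$ down the tree explicitly, remembering the list of each entry. At a node, the entries that come from one list define a nonempty bit string $g$, and we append $g^\lambda$ to the node's vector.

This append takes $O(|g|)$ time. If $|g|\ge\lambda/4$, we copy $g$ word by word $\lambda$ times. Otherwise a table gives a power of $g$ with length between $\lambda/4$ and $\lambda/2$, which we append $O(|g|)$ times, truncating the last copy. Each level thus costs $O(n/\lambda)$, plus $O(1)$ per node. After one more merge, we have:

**Lemma 10.** *The tree of the deep positions of $[1..n]$ can be built in $O(n)$ time.*

Merging the trees of Lemmas 8 and 10 gives $W([1..n])$. Since $n=O(N\log\sigma)$, this proves Theorem 3.

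### 4.4 Factorizing a Substring

**Corollary 2.** *An index of $O(N)$ words can be built in $O(N\log\sigma)$ time that answers the following query in $O(\log N)$ time per factor: given $i\le j$ and $D$, output the rightmost s-factorization of $S[i..j]$ in which sources must lie at distance at most $D$.*

*Proof.* Store the suffix array, its inverse, the tree of Theorem 3, and a structure for constant-time longest common prefix queries [11]. As in [12], each factor reduces to a few range queries.

A factor starting at $p$ may use sources starting in $I=[\max\{i,p-D\}..p-1]$. A longest match starts at one of the two positions of $I$ nearest to $p$ in the suffix array, and the wavelet tree finds both. Their common prefixes with the suffix at $p$, truncated at $j$, give the length of the factor. If there is no match, the factor is a single character. Otherwise, binary search gives its interval in the suffix array. The closest source is the largest entry of that interval that belongs to $I$. ∎

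## 5 On-line Position-Restricted Indexing

Inducing can also be done bottom-up, as characters arrive. Larsson's index [16] finds the most recent occurrence of any pattern, with $O(\log N)$ amortized time per appended character. We reduce the update time to $O(\log\sigma)$ and allow any range of positions, at the price of a slower query.

**Theorem 4.** *An index of $O(N)$ words can be maintained on-line in $O(N\log\sigma)$ total time. At any moment, given a nonempty pattern $P$ and an interval $I$, it counts the occurrences of $P$ that end in $I$, and finds the last of them, in $O(|P|t_\sigma+\log^3N)$ time.*

*Proof.* We maintain the tour of Lemma 1, inserting each marker as soon as possible. Now let $b=\lceil\log\sigma\rceil$ and $r=\lceil(\log N)/b\rceil$. View each meta-character $M_a=S[ar+1..(a+1)r]$ as a string of $rb=\Theta(\log N)$ bits.

Define orders $\prec_0,\ldots,\prec_{rb}$ on the indices of the complete meta-characters. The order $\prec_0$ is that of the markers $ar$ in the tour. The order $\prec_t$ compares the $t$th bits of the meta-characters and breaks ties by $\prec_{t-1}$. None of these orders changes as the string grows.

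*Updates.* A *node* is a dyadic interval of indices. It is *complete* when all its meta-characters have arrived, and the maximal complete nodes are the $O(\log N)$ *roots*. For a complete node $v$, define two families of bit vectors:

- $K_t[v]$ lists the $t$th bits of its meta-characters in the order $\prec_{t-1}$;
- $H_t[v]$, if $v$ is not a leaf, tells which half of $v$ each index belongs to, in the order $\prec_t$.

When a node $v$ with $s\ge2$ indices becomes complete, we merge the $\prec_0$-sorted lists of its children. This gives its own list and $H_0[v]$ in $O(s)$ time. Then, for $t=1,\ldots,rb$, we do the following.

1. Merge the children's vectors $K_t$ by $H_{t-1}[v]$. This gives $K_t[v]$.
2. Split $H_{t-1}[v]$ by $K_t[v]$ and concatenate the two parts. This gives $H_t[v]$.

Each round takes $O(1+s/\log N)$ time, including rank support. A node therefore costs $O(s+\log N)$, and so does a leaf. The total over all nodes is $O((N/r)\log N)=O(N\log\sigma)$.

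We keep the sorted lists and the vectors $K_t$ only at the roots. We keep $H_t$ at all nodes, but only when $b$ divides $t$. For each such $t$, these vectors form, below every root, the wavelet tree of its indices in the order $\prec_t$. They take $O(N/r)$ words for each $t$, so the total space is $O(N)$.

*Queries.* Traverse $P$ in the DAWG to obtain the ranges of its prefixes. If the traversal fails, there is no occurrence. Otherwise, fix a root $v$ and $j\in[1..r]$. We determine the indices $a\in v$ for which $P$ ends at $ar+j$.

If $|P|>j$, set $t_0=0$. Start with the indices whose marker $ar$ lies in the range of $P[1..|P|-j]$. They form an interval of $\prec_0$, which we find by binary search. If $|P|\le j$, set $t_0=(j-|P|)b$ and start with all indices of $v$.

For $t=t_0+1,\ldots,jb$, retain the indices whose $t$th bit equals the bit of $P$ aligned with it. By the definition of $\prec_t$, this maps an interval of $\prec_{t-1}$ to an interval of $\prec_t$, which $O(1)$ rank queries on $K_t[v]$ determine. The final interval contains exactly the required indices. The wavelet tree for $\prec_{jb}$ then counts those with $ar+j\in I$ and finds the largest.

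Each pair $(v,j)$ takes $O(\log N)$ time, and there are $O(\log^2N)$ pairs. The fewer than $r$ positions after the last complete meta-character are tested directly against the range of $P$. ∎
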